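\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ltm}{LM^{-TM}}
\newcommand{\mtm}{M^{-TM}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\title{The string topology ring spectrum by translation of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold with free loop space $LM$. Cohen and Jones proved that the Thom spectrum $\ltm$ is a ring spectrum, that its multiplication induces the Chas--Sullivan product, and that it maps multiplicatively to the dual of $M$ and to the suspension spectrum of the based loop space. We give a short, elementary proof. We embed $M$ in Euclidean space and record a loop by its displacement from its base point. Any two displacements can be concatenated, and the triangle inequality shows that this defines a strictly associative, unital product on a sequence of Thom spaces representing $\ltm$. The proof needs no tubular neighborhoods in loop spaces, no collapse maps twisted by virtual bundles, and no parametrized duality.
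\end{abstract}

\maketitle

\section*{Introduction}

Throughout this paper $M$ is a closed smooth manifold of dimension $d$, and $LM$ is its space of smooth free loops. When $M$ is oriented, the loop product of Chas and Sullivan \cite{CS} is a pairing
$$
\circ : H_{q+d}(LM)\otimes H_{r+d}(LM)\to H_{q+r+d}(LM)
$$
which intersects two families of loops along their base points and then concatenates. Cohen and Jones \cite{CJ} showed that this pairing comes from a ring spectrum. Our purpose is to give a simpler proof of their theorem, and we begin with its statement.

Embed $M$ in $\br^n$ with normal bundle $\nu$, and let $ev:LM\to M$ send a loop to its base point. Set
$$
\mtm=\Sigma^{-n}Th(\nu),\qquad \ltm=\Sigma^{-n}Th(ev^*\nu).
$$
Atiyah duality \cite{At} identifies $\mtm$ with the dual of $M_+$. It is therefore a ring spectrum, with multiplication dual to the diagonal. Let $\Omega M$ be the space of loops based at a point $x_0$. An orientation of $M$ determines a Thom isomorphism $\tau:H_q(\ltm)\to H_{q+d}(LM)$, and a homomorphism $\iota:H_{q+d}(LM)\to H_q(\Omega M)$ given by intersection with the fiber $\Omega M$.

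\begin{theorem}[Cohen--Jones]\label{main}
For every closed smooth manifold $M$, orientable or not, $\ltm$ has an associative, unital multiplication $\mu$ for which the following hold.
\begin{enumerate}
\item The map $ev:\ltm\to\mtm$ is a ring map.
\item There is a ring map $\rho:\ltm\to\Sigma^\infty(\Omega M_+)$, where the target carries the Pontrjagin product. If $M$ is oriented, then $\rho_*$ is the composite of $\tau$ and $\iota$.
\item If $M$ is oriented, then $\tau\mu_*(z\times z')=\tau z\circ\tau z'$ for all $z,z'\in H_*(\ltm)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks. 1.} This is theorem 1 of \cite{CJ}. The cactus operations and the comparison with Hochschild cohomology in that paper are separate results, which we do not treat.

\noindent{\bf 2.} The sign of the loop product is left implicit in \cite{CJ}. We use the sign of \cite{HW}, which makes the product associative with unit $[M]$. It is recalled in section 2.

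\medskip
The obstacle to multiplying two loops is that their base points need not agree. In Euclidean space one can translate the loops until they do. The translated loops leave $M$, but if the base points are required to be geometrically closer as the number of factors grows, then the accumulated error stays bounded. Here is the construction.

Adding a coordinate, translating and dilating do not change the spectra above. So we assume that $n$ is even, that $x_0=0$, and that the nearest point projection $\pi$ identifies the set of points within distance $1$ of $M$ with the unit disk bundle of $\nu$. For $k\geq1$ put $\eps_k=4^{-k}$, and let $\Delta_k:\br^n\to(\br^n)^k$ be the diagonal. Let $N_k$ be the set of points within distance $\eps_k$ of $\Delta_kM$. For $v\in N_k$ define $p(v)\in M$ by requiring that $\Delta_kp(v)$ be the point of $\Delta_kM$ nearest to $v$.

Let $G$ be the monoid of Moore loops at the origin of $\br^n$. Its elements are the continuous paths $\gamma:[0,\ell]\to\br^n$, of any duration $\ell\geq0$, with $\gamma(0)=\gamma(\ell)=0$. The product is concatenation, and the unit $1$ has duration zero. The distance by which the translate $x+\gamma$ strays from $M$ is
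$$
h(x,\gamma)=\max_t\,\dist(x+\gamma(t),M).
$$
Define
\begin{align*}
L_k&=\{(x,\gamma)\in M\times G:\ h(x,\gamma)\leq 1-4\eps_k\},\\
X_k&=\{(v,\gamma)\in N_k\times G:\ (p(v),\gamma)\in L_k\},\\
T_k&=X_k/\partial X_k,
\end{align*}
where $\partial X_k$ is the part of $X_k$ over $\partial N_k$. Write $[v,\gamma]$ for a point of $T_k$, with the convention that this symbol denotes the base point whenever $v$ is not in the interior of $N_k$. Notice that $L_1$ is the space of free Moore loops in $M$, so that $T_1$ is the Thom space of $ev^*\nu$.

\begin{theorem}\label{model}
The formulas
$$
[v,\gamma]\cdot[w,\delta]=[(v,w),\gamma\delta],\qquad \eta(v)=[v,1]
$$
make $\{T_k\}$ a strictly associative, unital symmetric ring spectrum with suspension coordinate $S^n$. Its structure maps $T_1\wedge S^{n(k-1)}\to T_k$ are homotopy equivalences, so it represents $\ltm$.
\end{theorem}

The ring maps in theorem \ref{main} will be $[v,\gamma]\mapsto[v]$ and $[v,\gamma]\mapsto[v]\wedge(\pi\circ\gamma)$.

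\medskip
Earlier proofs of theorem \ref{main} follow two routes. The argument of \cite{CJ}, extended to fiberwise monoids by Gruher and Salvatore \cite{GS}, constructs a collapse map for $LM\times_MLM\subset LM\times LM$ and twists it by a virtual bundle. The ring axioms and the multiplicativity of $\rho$ are then deduced, up to homotopy, from naturality and composition laws for such twisted maps. The second route is due to Klein \cite{Kl} and, independently, to Dwyer and Miller. It replaces $\ltm$ by a spectrum of endomorphisms or of sections. The ring axioms become automatic, and the work moves to a twisted duality theorem and to the comparison of the two products; see Malm \cite{Ma}. In our proof the ring axioms and the multiplicativity of $ev$ and $\rho$ are equalities of formulas. They rest on one application of the triangle inequality (lemma \ref{estimate}), and one linear isotopy identifies the spectrum.

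The closest earlier work is Cohen's strict model of $\mtm$ \cite{Co}. From it we take the use of $S^n$ as suspension coordinate, the collapse map as unit, and the product on the Euclidean coordinates. Moriya \cite{Mo} built on Cohen's work to obtain a non-unital $A_\infty$ model of $\ltm$. Hingston and Wahl \cite{HW} avoid tubular neighborhoods in the loop space by joining nearby base points with short paths, and Kenigsberg and Porcelli \cite{KP} use such paths to write explicit string operations on Thom spaces. The step that we have not seen elsewhere is to translate the loops instead, allowing them the tolerance $1-4\eps_k$. No paths are inserted, and this is why the laws hold exactly.

In section 1 we prove theorem \ref{model}, and in section 2 we deduce theorem \ref{main}. Section 3 is not needed for either. It shows that $\mu$ is homotopy commutative and agrees with the multiplication of \cite{CJ}.

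\section{A strict ring structure on $\ltm$: The proof of theorem \ref{model}}

We first fix the meaning of the theorem. Spaces are compactly generated, base points are nondegenerate, and $S^m=\br^m\cup\infty$. A \emph{strict ring} $R$ consists of based $\Sigma_k$-spaces $R_k$ for $k\geq1$, associative $\Sigma_k\times\Sigma_l$-equivariant products $R_k\wedge R_l\to R_{k+l}$, and a based map $\eta:S^n\to R_1$. We require $\eta$ to be central: $\eta(w)a$ is obtained from $a\eta(w)$ by the permutation that moves the last letter to the front. On setting $R_0=S^0$, this is a monoid in Hovey's symmetric spectra on $S^n$ \cite{Ho}. Its structure maps are
$$
\sigma_k:R_1\wedge S^{n(k-1)}\to R_k,\qquad a\wedge(w_2,\dots,w_k)\mapsto a\,\eta(w_2)\cdots\eta(w_k).
$$
The passage to the stable homotopy category is standard, and in the case we need it is very short.

\begin{lemma}\label{stable}
If every $\sigma_k$ is a homotopy equivalence, then the product $R_1\wedge R_1\to R_2$ and the map $\eta$ make $E=\Sigma^{-n}R_1$ an associative ring spectrum with unit. A map of such strict rings induces a map of ring spectra.
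\end{lemma}

\begin{proof}
Use $\sigma_k$ to identify $\Sigma^{-nk}R_k$ with $E$. Since $n$ is even, permuting factors $S^n$ introduces no signs. In particular, for $k\geq3$ the transposition of the last two letters acts as the identity of $E$. Its conjugates generate $\Sigma_k$, so all of $\Sigma_k$ acts as the identity. The same follows for $k=2$ from the $\Sigma_2$-equivariant equivalence $R_2\wedge S^n\to R_3$.

By centrality, $\sigma_k(a\wedge w)\,\sigma_l(b\wedge w')$ differs by a fixed permutation from the image of $ab\wedge(w,w')$ in $R_{k+l}$. Hence all the products $R_k\wedge R_l\to R_{k+l}$ desuspend to the same map $E\wedge E\to E$, which is therefore associative. Right multiplication by $\eta$ is $\sigma_2$, that is, the identity of $E$, and left multiplication differs from it by a permutation. A map of strict rings commutes with all of these identifications.
\end{proof}

We now turn to the spaces of the introduction. Suppose that $e:\br^n\to\br^m$ is a linear isometry multiplied by a scalar $\geq1$, as $\Delta_k$ is. Then a tube of radius at most $1$ about $e(M)$ is again a normal disk bundle under nearest point projection. Indeed, dilation only increases the admissible radius, and the directions orthogonal to $e(\br^n)$ add a trivial summand. So $p:N_k\to M$ is a disk bundle, and $T_k$ is the Thom space of its pullback to $L_k$. The group $\Sigma_k$ acts on $T_k$ by permuting the coordinates of $v$.

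Via $(x,\gamma)\mapsto x+\gamma$, the space $L_k$ consists of the Moore loops in a tube about $M$ that are based on $M$. Thus $L_k\to M$ is a fibration, and so is its pullback $X_k\to N_k$. Sliding each point $y$ of a loop linearly to $\pi(y)$ is a deformation retraction of $L_k$ onto $L_1$ over $M$. The inclusion of smooth loops in $L_1$ is a fiber homotopy equivalence that respects concatenation up to fiber homotopy. From now on we therefore take $LM=L_1$, and use Moore loops for $\Omega M$ as well.

Directly from its definition, $h$ satisfies
\begin{equation}\label{h}
h(x,\gamma\delta)=\max\{h(x,\gamma),h(x,\delta)\},\qquad |h(x,\gamma)-h(y,\gamma)|\leq|x-y|.
\end{equation}

\begin{lemma}\label{estimate}
Let $(v,\gamma)\in X_k$ and $x\in M$, with $|v-\Delta_kx|\leq\eps$. Then
$$
|x-p(v)|\leq2\eps\qquad\text{and}\qquad h(x,\gamma)\leq1-4\eps_k+2\eps.
$$
\end{lemma}

\begin{proof}
The nearest point $\Delta_kp(v)$ is also within $\eps$ of $v$. This gives the first inequality, and the second follows from (\ref{h}).
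\end{proof}

Each map below is given by a continuous formula when a certain point lies in a closed tube or ball, and is the base point when that point is not in the interior. Continuity then follows by pasting along two closed sets. So we need only check that the formula lands in the stated space and preserves base points.

\begin{proof}[Proof of theorem \ref{model}]
Let $(v,\gamma)\in X_k$ and $(w,\delta)\in X_l$. Suppose that $(v,w)\in N_{k+l}$, and put $x=p(v,w)$. Then $v$ is within $\eps_{k+l}\leq\eps_k/4$ of $\Delta_kx$. So $v\notin\partial N_k$, and lemma \ref{estimate} gives
$$
h(x,\gamma)\leq1-4\eps_k+2\eps_{k+l}\leq1-4\eps_{k+l}.
$$
The same holds for $w$ and $\delta$. By (\ref{h}), $(x,\gamma\delta)\in L_{k+l}$. Thus the product is a well defined map $T_k\wedge T_l\to T_{k+l}$, and it is clearly equivariant.

If $(u,v,w)\in N_{j+k+l}$, then $(u,v)\in N_{j+k}$ and $(v,w)\in N_{k+l}$. So both bracketings of $[u,\beta][v,\gamma][w,\delta]$ equal $[(u,v,w),\beta\gamma\delta]$. Otherwise both are the base point. Finally, $\eta$ is central because
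$$
[v,\gamma]\,\eta(w)=[(v,w),\gamma],\qquad \eta(w)\,[v,\gamma]=[(w,v),\gamma].
$$
Hence $T$ is a strict ring.

It remains to show that $\sigma_k$ is a homotopy equivalence for $k\geq2$. Consider the isotopy
$$
e_s(x)=(x,sx,\dots,sx)\in(\br^n)^k,\qquad 0\leq s\leq1.
$$
Let $p_s:N^s\to M$ be the tube of radius $\eps_k$ about $e_s(M)$, and let $T^s$ be the Thom space of its pullback to $L_k$. Define
$$
\sigma^s:T_1\wedge S^{n(k-1)}\to T^s,\qquad [v,\gamma]\wedge w\mapsto[(v,w),\gamma].
$$
This makes sense: if $(v,w)\in N^s$ and $x=p_s(v,w)$, then $|v-x|\leq\eps_k$. So $v\notin\partial N_1$, and $h(x,\gamma)\leq2\eps_k\leq1-4\eps_k$ by lemma \ref{estimate}.

The tubes $N^s$ form the disk bundle of a Euclidean vector bundle over $M\times[0,1]$. Trivializing it in the $s$ direction identifies each $T^s$ with $T^0$ and turns $\sigma^s$ into a homotopy. Since $\sigma^1=\sigma_k$, it suffices to consider $\sigma^0$. The source and target of $\sigma^0$ are the Thom spaces of $\nu\oplus\br^{n(k-1)}$ over $L_1$ and over $L_k$. The map collapses each fiber onto a smaller disk modulo its boundary, and then includes $L_1$ in $L_k$. Both steps are homotopy equivalences.
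\end{proof}

By lemma \ref{stable}, $\ltm=\Sigma^{-n}T_1$ is now a ring spectrum with unit. We let $\mu$ be its multiplication.

\section{The three properties of the product: The proof of theorem \ref{main}}

Omitting the loops from section 1 gives a strict ring $A_k=N_k/\partial N_k$, with product $[v][w]=[(v,w)]$, which represents $\mtm$. Replacing $M$ by the origin gives a strict ring $B_k=D_k/\partial D_k$, where $D_k\subset(\br^n)^k$ is the ball of radius $\eps_k$. The collapse maps $S^{nk}\to B_k$ are multiplicative homotopy equivalences. So $B$ represents the sphere spectrum, and the strict ring $B_k\wedge\Omega M_+$ represents $\Sigma^\infty(\Omega M_+)$ with its Pontrjagin product.

\begin{proof}[Proof of part (1)]
The maps $[v,\gamma]\mapsto[v]$ form a map of strict rings $T\to A$, and for $k=1$ this is the map of Thom spaces induced by $ev$. We must only check that the product of $A$ is dual to the diagonal, since a product determines its unit. Define
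$$
\alpha_k:A_k\wedge M_+\to B_k,\qquad [v]\wedge x\mapsto[v-\Delta_kx].
$$
Atiyah's theorem states that $\alpha_1$ is a Spanier--Whitehead duality pairing (\cite{At}; see \cite[\S1]{Co} for this form). The homotopy $[v]\wedge w\wedge x\mapsto[(v-x,w-sx)]$ shows that $\alpha_1$ and $\alpha_2$ desuspend to the same pairing $\mtm\wedge M_+\to S^0$. The identity
$$
\alpha_2(ab\wedge x)=\alpha_1(a\wedge x)\,\alpha_1(b\wedge x)
$$
then says exactly that the product is dual to the diagonal.
\end{proof}

For the statements about homology we recall the usual intersection homomorphism. Let $W$ be an oriented manifold, and let $P$ be a closed oriented submanifold of codimension $c$ in its interior. Normalize the Thom class $u_P\in H^c(W,W-P)$ by $u_P\cap[W]=[P]$. For a fibration $E\to W$, write $E_V$ for the part of $E$ over $V\subset W$. If $V$ is an open tubular neighborhood of $P$, then $E_P\subset E_V$ is a homotopy equivalence, and we set
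$$
\iota_P:H_*(E,E-E_P)\cong H_*(E_V,E_V-E_P)\xrightarrow{\ u_P\cap\ }H_{*-c}(E_V)\cong H_{*-c}(E_P).
$$
We apply $\iota_P$ also to absolute classes, and to classes relative to $E_{\partial W}$. Our cap products satisfy the identities of \cite[VII.12]{Do},
$$
(u\cup u')\cap z=u\cap(u'\cap z),\qquad (u\times u')\cap(z\times z')=(-1)^{|u'||z|}(u\cap z)\times(u'\cap z').
$$
Three properties follow.
\begin{enumerate}
\item[(a)] $\iota_P$ depends only on the part of $E$ over a neighborhood of $P$, and commutes with maps of fibrations over such a neighborhood.
\item[(b)] If $P\subset P'\subset W$, then $\iota_P=\iota_P\,\iota_{P'}$, where on the right $P$ is regarded as a submanifold of $P'$.
\item[(c)] If $\dim W$ is even, then $\iota_{P\times P}(z\times z')=(-1)^{c|z|}\,\iota_Pz\times\iota_Pz'$.
\end{enumerate}
Property (a) is excision and the naturality of the cap product. For (b), extend the Thom class of $P$ in $P'$ over a tube about $P'$. Its cup product with $u_{P'}$ is $u_P$, since both classes cap $[W]$ to $[P]$. For the same reason $u_{P\times P}=u_P\times u_P$ when $\dim W$ is even, which gives (c).

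When $M$ is oriented, the three operations in theorem \ref{main} are by definition the following. The Thom isomorphism $\tau$ is $\iota_M$ for the fibration $X_1\to N_1$. The map $\iota$ is $\iota_{x_0}$ for $LM\to M$. The loop product of $a\in H_{q+d}(LM)$ and $b\in H_{r+d}(LM)$ is
\begin{equation}\label{loop}
a\circ b=(-1)^{dq}\,m_*\,\iota_{\Delta_2M}(a\times b),
\end{equation}
where the fibration is $LM\times LM\to M\times M$ and $m:LM\times_MLM\to LM$ is concatenation. This is the definition by collapse and Thom isomorphism in \cite{CJ}, written as a cap product and with the sign of \cite[\S1]{HW}.

\begin{proof}[Proof of part (2)]
Define
$$
\rho:T_k\to B_k\wedge\Omega M_+,\qquad [v,\gamma]\mapsto[v]\wedge(\pi\circ\gamma).
$$
If $v\in D_k$, then lemma \ref{estimate} with $x=0$ gives $h(0,\gamma)\leq1$, so $\pi\circ\gamma$ is defined. If $v\in\partial N_k$, then $|v|\geq\eps_k$, so base points are preserved. Composition with $\pi$ respects concatenation and the unit. Hence $\rho$ is a map of strict rings, and lemma \ref{stable} applies.

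Now let $M$ be oriented. For $k=1$, the map $\rho$ is the collapse onto the part of $X_1$ over $D_1$, followed by a map of fibrations to $D_1\times\Omega M$. Over $x_0=0$ this map is the identity of $\Omega M$. For the trivial fibration $D_1\times\Omega M$, the homomorphism $\iota_{x_0}$ is desuspension. So (a), and (b) for $x_0\in M\subset N_1$, give
$$
\rho_*z=\iota_{x_0}z=\iota_{x_0}\iota_Mz=\iota(\tau z).\qedhere
$$
\end{proof}

\begin{proof}[Proof of part (3)]
The normalized Thom classes of the submanifolds $e_s(M)$ vary continuously with $s$, and at $s=0$ we have the suspension of $u_M$. The homotopy $\sigma^s$ therefore shows that $\tau$ can also be computed on $T_2$, as $\iota_{\Delta_2M}$ for the fibration $X_2\to N_2$.

The product $T_1\wedge T_1\to T_2$ is the collapse onto the part of $X_1\times X_1$ over $N_2\subset N_1\times N_1$, followed by a map of fibrations to $X_2$. Over $\Delta_2M$ no translation takes place, and this map is the concatenation $m$. Let $z\in H_{q+n}(X_1,\partial X_1)$ and $z'\in H_{r+n}(X_1,\partial X_1)$. Apply (a), then (b) for $\Delta_2M\subset M\times M\subset N_1\times N_1$, and then (c):
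\begin{align*}
\tau\mu_*(z\times z')&=m_*\,\iota_{\Delta_2M}(z\times z')\\
&=m_*\,\iota_{\Delta_2M}\,\iota_{M\times M}(z\times z')\\
&=(-1)^{(n-d)(q+n)}\,m_*\,\iota_{\Delta_2M}(\tau z\times\tau z').
\end{align*}
Since $n$ is even, this is $\tau z\circ\tau z'$ by (\ref{loop}). The proof of theorem \ref{main} is complete.
\end{proof}

\section{Commutativity, and comparison with the original product}

Cohen and Jones also observed that $\ltm$ is homotopy commutative (see \cite{Kl}). In our coordinates the sliding homotopy of Chas and Sullivan \cite{CS} proves this with one formula.

\begin{proposition}
The multiplication $\mu$ is homotopy commutative.
\end{proposition}

\begin{proof}
Let $(v,\gamma),(w,\delta)\in X_1$ and $t\in[0,1]$. Let $\ell$ be the duration of $\gamma$, and put $a=\gamma(t\ell)$. Let $\gamma*_t\delta\in G$ follow $\gamma$ until time $t\ell$, run around $a+\delta$, and then finish $\gamma$. Set
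$$
H_t([v,\gamma]\wedge[w,\delta])=[(v,w-a),\gamma*_t\delta]\in T_2.
$$
To see that this is well defined, suppose that $(v,w-a)\in N_2$, and put $x=p(v,w-a)$. Both $v$ and $w-a$ are within $\eps_2$ of $x$. By lemma \ref{estimate}, $|x-p(v)|\leq2\eps_2$ and $h(x,\gamma)\leq2\eps_2$. Since $p(v)+a\in M$, we get $\dist(w,M)\leq3\eps_2<\eps_1$. So neither $v$ nor $w$ lies in $\partial N_1$. Moreover $|x+a-p(w)|\leq4\eps_2$, so $h(x+a,\delta)\leq4\eps_2$. Thus $h(x,\gamma*_t\delta)\leq4\eps_2\leq1-4\eps_2$, as required.

Now $H_1$ is the product, and $H_0$ is the opposite product followed by the transposition in $\Sigma_2$. We saw in the proof of lemma \ref{stable} that this transposition acts as the identity of $\ltm$.
\end{proof}

We end by comparing $\mu$ with the multiplication of \cite{CJ}, in the Thom space form given in \cite[\S2.1]{Mo}. Let $Y$ be the part of $X_1\times X_1$ over $N_2$. Their multiplication collapses onto $Y$, identifies $Y$ over $N_2$ with the pullback of $LM\times_MLM$, and concatenates. So both multiplications consist of this collapse, followed by the map to $X_2=N_2\times_ML_2$ determined by some map $f:Y\to L_2$ over $M$. In both cases $f$ restricts to concatenation over $\Delta_2M$. Lifting the radial contraction of $N_2$ deforms $Y$, over $M$, into its part over $\Delta_2M$. Any two such maps $f$ are therefore homotopic over $M$, and the two multiplications are homotopic.

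\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{Co} R.~L. Cohen, \emph{Multiplicative properties of Atiyah duality}, Homology Homotopy Appl. \textbf{6} (2004), 269--281.

\bibitem{CJ} R.~L. Cohen and J.~D.~S. Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. \textbf{324} (2002), 773--798; arXiv:math/0107187.

\bibitem{Do} A. Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{GS} K. Gruher and P. Salvatore, \emph{Generalized string topology operations}, arXiv:math/0602210.

\bibitem{HW} N. Hingston and N. Wahl, \emph{Product and coproduct in string topology}, arXiv:1709.06839.

\bibitem{Ho} M. Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra \textbf{165} (2001), 63--127.

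\bibitem{KP} L. Kenigsberg and N. Porcelli, \emph{Obstructions to homotopy invariance of loop coproduct via parametrised fixed-point theory}, arXiv:2407.13662.

\bibitem{Kl} J.~R. Klein, \emph{Fiber products, Poincar\'e duality and $A_\infty$-ring spectra}, arXiv:math/0306350.

\bibitem{Ma} E.~J. Malm, \emph{String topology and the based loop space}, arXiv:1103.6198.

\bibitem{Mo} S. Moriya, \emph{On Cohen--Jones isomorphism in string topology}, arXiv:2003.03704.

\end{thebibliography}

\end{document}
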